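\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Nb}{\overline{\mathbb{N}}}
\newcommand{\dn}{{\downarrow}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\title[Maximum linearizations of lower sets: a short proof]{Maximum
linearizations of lower sets in $\mathbb{N}^m$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Altman and Weiermann that the finite
lower sets of $\N^m\times k$, ordered by inclusion, have type (maximum
linearization) $\omega^{\omega^{m-1}k}$, and that the lower sets of $\N^m$
have type
\[ \omega^{\sum_{k=1}^{m}\omega^{m-k}\binom{m}{k-1}}+1. \]
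The upper and lower bounds in both theorems come from a single lemma about a
partial order cut into finitely many pieces.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a short computation of the types of two families of well
partial orders. Every total order extending a well partial order $X$ is a
well-order, and De Jongh and Parikh \cite{DJP} showed that one of these
extensions has the greatest order type. That ordinal is the \emph{type} $o(X)$.

The orders we study consist of \emph{lower sets}, that is, downward closed
subsets. For a subset $A$ of a partial order, $\dn A$ denotes the smallest
lower set containing $A$; it is called \emph{finitely generated} when $A$ can
be taken finite (possibly empty). Products carry the componentwise order,
subsets carry the induced order, and $k$ stands for the chain
$\{0,\ldots,k-1\}$.

\begin{defn}
For a partial order $X$, let $I(X)$ be the set of its lower sets and $D(X)$ the
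set of its finitely generated lower sets, both ordered by inclusion.
\end{defn}

In $\N^m$ and in $\N^m\times k$, the finitely generated lower sets are just the
finite ones. We prove the two main theorems of Altman and Weiermann \cite{AW}:

\begin{thm}\label{bounded}
For all $m,k\ge1$,
\[ o(D(\N^m\times k))=\omega^{\omega^{m-1}k}. \]
In particular, $o(D(\N^m))=\omega^{\omega^{m-1}}$.
\end{thm}

\begin{thm}\label{general}
For all $m\ge1$,
\[ o(I(\N^m))=\omega^{\sum_{k=1}^{m}\omega^{m-k}\binom{m}{k-1}}+1. \]
\end{thm}

Theorem~\ref{general} settled a problem of Aschenbrenner and Pong \cite{AP},
who had bounded this ordinal from both sides. The proof in \cite{AW} begins
with $D(\N^m)$. Its type is bounded above by means of the inequality
$o(D(X))\le2^{o(X)}$ of Abriola et al.\ \cite{Abriola}, proved by transfinite
induction, and bounded below by assigning an ordinal to each finite lower set
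and checking monotonicity. A short argument with layers then handles
$\N^m\times k$. Finally, the lower bound for $I(\N^m)$ is obtained by an
induction over ``partial specifications'' of lower sets.

We show that the argument with layers, stated in general form
(Lemma~\ref{pieces}), is all that is needed. This rests on two observations.
First, the type of $D(\N^{m+1})$ is the supremum of the types of the
$D(\N^m\times k)$, so Theorem~\ref{bounded} follows by induction on $m$ with no
separate treatment of $k=1$. Second, once points with infinite coordinates are
allowed, all lower sets of $\N^m$ become finitely generated, and the faces of
$(\N\cup\{\infty\})^m$ behave just like the layers of $\N^m\times k$. The
inequality $o(D(X))\le2^{o(X)}$, the ordinal assignment and the partial
specifications all drop out.

Several ingredients come from earlier work. The idea behind
Lemma~\ref{pieces}, to sort by the top piece and translate the others out of
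its way, is from \cite[Section~2.1]{AW}. Vialard's lemma on quasi-incomparable
families \cite{Vialard} is a close analogue for ordinal width, and is related
to the transferable orders of \cite{DSS}. Covering the complement of an orthant
by hyperplanes is a familiar step in the analysis of Dickson's lemma
\cite{FFSS}. Describing lower sets by vectors with infinite entries is standard
\cite{ideals}, and the grouping of those vectors by their sets of finite
coordinates appears, in other language, in \cite{AP} and \cite{AW}.

Section~\ref{secbounded} proves the lemma and Theorem~\ref{bounded}, and
Section~\ref{secgeneral} proves Theorem~\ref{general}. Section~\ref{secapp}
restates the results for monomial ideals.

\section{Bounded lower sets in $\N^m$}\label{secbounded}

We first recall the classical facts that we use. Finite products of well
partial orders are well partial orders (for $\N^m$ this is Dickson's lemma),
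and if $X$ is a well partial order then so is $D(X)$ \cite{Higman}. About the
type we need only the following.

\begin{prop}[De Jongh and Parikh \cite{DJP}]\label{basic}
Let $X$ and $Y$ be well partial orders.
\begin{enumerate}
\item If some subset of $Y$ has a weakly increasing map onto $X$, then
$o(X)\le o(Y)$.
\item $o(X\times Y)=o(X)\otimes o(Y)$, where $\otimes$ is the natural product.
\item If $o(\{y\in X:y\not\ge x\})<\alpha$ for every $x\in X$, then
$o(X)\le\alpha$.
\end{enumerate}
\end{prop}

Recall also that $\omega^\alpha\otimes\omega^\beta=\omega^{\alpha\oplus\beta}$,
where $\oplus$ is the natural sum. Put $\delta_d=\omega^{\omega^{d-1}}$. For
integers $d_1\ge\cdots\ge d_r\ge1$, the natural and ordinary products of the
$\delta_{d_i}$ therefore agree:
\begin{equation}\label{agree}
\delta_{d_1}\otimes\cdots\otimes\delta_{d_r}
=\omega^{\omega^{d_1-1}+\cdots+\omega^{d_r-1}}
=\delta_{d_1}\cdots\delta_{d_r}.
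\end{equation}
Our lemma places a type between a natural product and an ordinary product.

\begin{lem}\label{pieces}
Let $P=P_1\cup\cdots\cup P_r$ be a well partial order, and let
$\alpha_i=o(D(P_i))$.
\begin{enumerate}
\item[(a)] We have $o(D(P))\le\alpha_1\otimes\cdots\otimes\alpha_r$.
\item[(b)] We have $o(D(P))\ge\alpha_1\cdots\alpha_r$, provided that
\begin{enumerate}
\item[(i)] $P_j$ is disjoint from $\dn P_i$ whenever $i<j$, and
\item[(ii)] for each $i$ and each $T\in D(P)$ there is an order embedding
$e_{i,T}\colon P_i\to P_i\setminus T$.
\end{enumerate}
\end{enumerate}
\end{lem}

\begin{proof}
Let $W=D(P_1)\times\cdots\times D(P_r)$. All downward closures are taken in
$P$.

(a) The map $(S_1,\ldots,S_r)\mapsto\dn(S_1\cup\cdots\cup S_r)$ from $W$ to
$D(P)$ is weakly increasing. It is onto, since any finite set of generators can
be divided among the $P_i$. Now apply parts (1) and (2) of
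Proposition~\ref{basic}.

(b) Fix the embeddings $e_{i,T}$. Given $S=(S_1,\ldots,S_r)\in W$, we insert
the $S_i$ into $P$ from last to first, moving each one clear of those already
inserted:
\[ T_r=\emptyset,\qquad T_{i-1}=T_i\cup\dn e_{i,T_i}(S_i),\qquad
\Phi(S)=T_0. \]
Each $T_i$ is finitely generated and depends only on $S_{i+1},\ldots,S_r$.

Suppose that $S\ne S'$ and $\Phi(S)\subseteq\Phi(S')$, and let $i$ be the last
index with $S_i\ne S'_i$. The two constructions have the same $T_i$, so they
use the same embedding $e=e_{i,T_i}$, and
\[ e(S_i)\subseteq\Phi(S')\subseteq
T_i\cup\dn e(S'_i)\cup\dn(P_1\cup\cdots\cup P_{i-1}). \]
The set $e(S_i)$ misses the first term on the right by (ii), and the third by
(i). So $e(S_i)\subseteq\dn e(S'_i)$. As $e$ is an embedding and $S'_i$ is a
lower set of $P_i$, this gives $S_i\subsetneq S'_i$.

Now extend each $D(P_i)$ to a well-order of type $\alpha_i$, and compare tuples
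in $W$ at the last index where they differ. This is a well-order $\preceq$ of
type $\alpha_1\cdots\alpha_r$, and we have just shown that
$\Phi(S)\subseteq\Phi(S')$ implies $S\preceq S'$. Hence $\Phi$ is injective,
and its inverse is a weakly increasing map from a subset of $D(P)$ onto
$(W,\preceq)$. Apply Proposition~\ref{basic}(1).
\end{proof}

\subsection{Bounded lower sets in $\N^m\times k$}

We now treat all $m$ and $k$ in one induction.

\begin{proof}[Proof of Theorem~\ref{bounded}]
The order $D(\N)$ is a chain of type $\omega=\delta_1$. Assuming that
$o(D(\N^m))=\delta_m$, we prove the formula for $\N^m\times k$, and then that
$o(D(\N^{m+1}))=\delta_{m+1}$.

Cut $\N^m\times k$ into the layers $P_i=\N^m\times\{i-1\}$, $1\le i\le k$.
Condition (i) of Lemma~\ref{pieces} is clear. Condition (ii) holds because $T$
is finite: translate by $(n,\ldots,n,0)$ with $n$ large. So the lemma and
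\eqref{agree} give
\[ o(D(\N^m\times k))=\omega^{\omega^{m-1}k}. \]
Since $D(\N^m\times k)\subseteq D(\N^{m+1})$ for every $k$, it follows that
\[ o(D(\N^{m+1}))\ge\sup_k\omega^{\omega^{m-1}k}=\delta_{m+1}. \]

For the reverse inequality, let $S\in D(\N^{m+1})$, and choose $n\ge1$ so that
every point of $S$ is at most $(n,\ldots,n)$. If $T\in D(\N^{m+1})$ does not
contain $S$, then it omits $(n,\ldots,n)$, so each of its points has a
coordinate less than $n$. Thus $T\in D(H)$, where $H$ is the union of the
$(m+1)n$ hyperplanes $\{x:x_i=j\}$ with $1\le i\le m+1$ and $0\le j<n$. Each
hyperplane is a copy of $\N^m$, so Lemma~\ref{pieces}(a) gives
\[ o(\{T:T\not\supseteq S\})\le o(D(H))\le\omega^{\omega^{m-1}(m+1)n}
<\delta_{m+1}. \]
By Proposition~\ref{basic}(3), $o(D(\N^{m+1}))\le\delta_{m+1}$.
\end{proof}

\section{General lower sets in $\N^m$}\label{secgeneral}

In this section we reduce $I(\N^m)$ to finitely generated lower sets and apply
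Lemma~\ref{pieces} once more. Let $\Nb=\N\cup\{\infty\}$, where $\infty$ is the
largest element and $\infty+n=\infty$. The following description is well known;
we include its proof.

\begin{lem}\label{complete}
The map $T\mapsto T\cap\N^m$ is an order isomorphism from $D(\Nb^m)$ to
$I(\N^m)$.
\end{lem}

\begin{proof}
The map is weakly increasing. Conversely, suppose that $S,T\in D(\Nb^m)$
satisfy $S\cap\N^m\subseteq T$, and let $p\in S$. Take $n$ larger than every
finite coordinate in a finite generating set of $T$. The point with coordinates
$\min(p_i,n)$ lies in $S\cap\N^m$, and so is at most some generator $q$ of $T$.
Each finite $q_i$ is less than $n$, so in fact $p\le q$. Thus $S\subseteq T$,
and the map is an embedding.

Now let $L\in I(\N^m)$. The set $A$ of minimal elements of $\N^m\setminus L$ is
finite by Dickson's lemma, and the lower set
\[ T=\{p\in\Nb^m:p\not\ge a\text{ for all }a\in A\} \]
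has $T\cap\N^m=L$. Let $n$ bound all coordinates of elements of $A$. If
$p\in T$, then replacing each coordinate $p_i\ge n$ by $\infty$ gives another
point of $T$. So $T$ is generated by its points in the finite set
$\{0,\ldots,n-1,\infty\}^m$, and the map is onto.
\end{proof}

Let $P=\Nb^m\setminus\{(\infty,\ldots,\infty)\}$. For each nonempty
$C\subseteq\{1,\ldots,m\}$, define the \emph{face}
\[ F_C=\{p\in\Nb^m:p_i<\infty\iff i\in C\}\cong\N^{|C|}. \]
The faces partition $P$. List the sets $C$ as $C_1,\ldots,C_r$ so that the
sizes $d_i=|C_i|$ are weakly decreasing, and put $P_i=F_{C_i}$ and
\[ \sigma=\omega^{d_1-1}+\cdots+\omega^{d_r-1}. \]
By Theorem~\ref{bounded}, $o(D(P_i))=\delta_{d_i}$.

\subsection{The upper bound proof}

Lemma~\ref{pieces}(a) and \eqref{agree} give $o(D(P))\le\omega^\sigma$ at once.

\subsection{The lower bound proof}

We check the two conditions of Lemma~\ref{pieces}(b).

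If a point of $P_j$ is at most a point of $P_i$, then it is finite wherever the
latter is, so $C_i\subseteq C_j$. This is impossible for $i<j$, as then
$C_i\ne C_j$ and $|C_i|\ge|C_j|$. So (i) holds.

Given $T\in D(P)$, take $n$ larger than every finite coordinate in a finite
generating set of $T$. Every generator has at least one finite coordinate, so
$(n,\ldots,n)\notin T$. Translation by $(n,\ldots,n)$ therefore embeds each
face $P_i$ into $P_i\setminus T$. So (ii) holds.

The lemma and \eqref{agree} now give $o(D(P))\ge\omega^\sigma$.

\subsection{Putting together the proof}

\begin{proof}[Proof of Theorem~\ref{general}]
The only element of $D(\Nb^m)$ outside $D(P)$ is $\Nb^m$ itself, which comes
last in every linearization. Hence, by Lemma~\ref{complete} and the two bounds
above,
\[ o(I(\N^m))=o(D(P))+1=\omega^\sigma+1. \]
For $1\le k\le m$, exactly $\binom{m}{k-1}$ of the sets $C_i$ have size
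$m-k+1$. So $\sigma=\sum_{k=1}^m\omega^{m-k}\binom{m}{k-1}$.
\end{proof}

\section{Application to monomial ideals}\label{secapp}

We close by recording the theorems in the setting of \cite{AP}. For their use
in bounding the lengths of effectively given sequences of ideals, see
\cite[Section~4]{AW}.

\begin{cor}
Let $F$ be a field and $m\ge1$. Under reverse inclusion, the monomial ideals of
$F[X_1,\ldots,X_m]$ have type
$\omega^{\sum_{k=1}^{m}\omega^{m-k}\binom{m}{k-1}}+1$, and those of finite
codimension over $F$ have type $\omega^{\omega^{m-1}}$.
\end{cor}

\begin{proof}
The map $J\mapsto\{a\in\N^m:X^a\notin J\}$ is an order isomorphism from the
monomial ideals onto $I(\N^m)$. It carries those of finite codimension onto
$D(\N^m)$. Apply Theorems~\ref{general} and~\ref{bounded}.
\end{proof}

\end{document}
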